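\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\title{\Large\bf THE CRITICAL EXPONENT FOR DAMPED WAVE EQUATIONS WITH DERIVATIVE NONLINEARITY IN FOUR AND FIVE SPACE DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study small solutions of $v_{tt}-\Delta v+\frac{\mu}{1+t}v_t=|v_t|^p$ without any symmetry. The critical power has been expected to be the shifted Glassey exponent $p_G(n+\mu)$. We find a second threshold which does not depend on the dimension, the root $p_*(\mu)>1$ of $(p+\mu/2)(p-1)=1$. Below it, arbitrarily small smooth data can blow up. We prove that the critical power is $\max\{p_G(n+\mu),p_*(\mu)\}$ for $n=4$, $0\le\mu\le2$ and for $n=5$, $0\le\mu\le1$, and we find the sharp power of the shortest lifespan in the new range. For example, the critical power is $\sqrt2$ when $n=4$, $\mu=2$, and it is the golden ratio when $n=5$, $\mu=0$.
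\end{abstract}

\noindent Keywords: Scale-invariant damping, Glassey exponent, critical exponent, blow-up, lifespan.

\section{Introduction}
This paper concerns the Cauchy problem
\begin{align}
&v_{tt}-\Delta v+\frac{\mu}{1+t}v_t=|v_t|^p\quad\mbox{in }\R^n\times[0,\infty),\label{eq}\\
&v(x,0)=\epsilon f(x),\quad v_t(x,0)=\epsilon g(x),\label{data}
\end{align}
where $p>1$, $\mu\ge0$, $\epsilon>0$, and $f,g\in C_0^\infty(\R^n)$ are real and supported in $|x|\le\rho$. We say that small data global existence holds if, for every such pair $(f,g)$, the solution is global for all sufficiently small $\epsilon$. We look for the critical exponent $p_c$, above which this property holds and below which it fails, and for the lifespan below $p_c$. We first describe what is known.

For the nonlinearity $|v|^p$, the expected critical exponent is the larger of the Fujita exponent $1+2/n$ and the Strauss exponent of dimension $n+\mu$. D'Abbicco, Lucente and Reissig \cite{DLR} discovered this shift for $\mu=2$, with radial data when $n=3$. Kato and Sakuraba \cite{KS}, whose paper is our starting point, removed the symmetry and determined the lifespan. For other values of $\mu$ see \cite{IS,HLY,LY}. In all of these results, non-radial data do no worse than radial ones.

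For (\ref{eq}) with $\mu=0$, Glassey conjectured that the critical exponent is
\[p_G(n)=1+\frac2{n-1}.\]
Blow-up for $p\le p_G(n)$ goes back to John \cite{John} for $n=3$ and is due to Zhou \cite{Zhou} in general. Global existence was proved by Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for $n=2,3$. Hidano, Wang and Yokoyama \cite{HWY} proved it for radial data when $n\ge3$ and $p_G(n)<p<1+2/(n-2)$. The non-radial problem in higher dimensions is recorded as open in \cite{DW}.

For $\mu>0$, Hamouda and Hamza \cite{HH}, improving \cite{LT,PT}, showed that energy solutions with nontrivial nonnegative data blow up when $1<p\le p_G(n+\mu)$. This number is regarded as the critical exponent; see for instance \cite{NP}.

We show that the answer involves a second exponent. Put
\begin{equation}
\kappa=1-\Big(p+\frac\mu2\Big)(p-1),\qquad p_*(\mu)=\frac{2-\mu+\sqrt{(\mu+2)^2+16}}4,
\end{equation}
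so that $\kappa>0$ exactly when $p<p_*(\mu)$. We have $p_*(\mu)>p_G(n+\mu)$ if $n\ge5$, or if $n=4$ and $\mu>1$.

The lifespan $T(\epsilon)$ is the supremum of all $T$ for which (\ref{eq}), (\ref{data}) has a solution with
\[v\in C([0,T];H^1)\cap C^1([0,T];L^2),\qquad\int_0^T\|v_t\|_{L^\infty}^{p-1}dt<\infty .\]
By the energy inequality, uniqueness and finite speed of propagation hold in this class. Our first theorem gives global existence.

\begin{theorem}\label{T1}
Let $n\in\{4,5\}$, $0\le\mu\le2$ and $p>\max\{p_G(n+\mu),\,p_*(\mu),\,(n-2)/2\}$. Then $T(\epsilon)=\infty$ for all sufficiently small $\epsilon$.
\end{theorem}

Between the two exponents we have a lower bound of the lifespan.

\begin{theorem}\label{T2}
Let $n\in\{4,5\}$, $0\le\mu\le2$ and $\max\{p_G(n+\mu),(n-2)/2\}<p<p_*(\mu)$. For every $\delta>0$ and all sufficiently small $\epsilon$,
\[T(\epsilon)\ge\epsilon^{-p(p-1)/\kappa+\delta}.\]
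\end{theorem}

The main result is that blow-up does occur in this range, and that the power in Theorem \ref{T2} is optimal.

\begin{theorem}\label{T3}
Let $n\ge4$, $\mu\ge0$ and $p_G(n+\mu)<p<p_*(\mu)$. There are $f,g\in C_0^\infty(\R^n)$ and a sequence $\epsilon_j\to0$ such that
\[T(\epsilon_j)\le T_j,\qquad T_j=\epsilon_j^{-p(p-1)/\kappa+o(1)}.\]
More precisely, for $\epsilon=\epsilon_j$ the problem has a $C^2$ solution in a region which contains the backward light cone of each of its points. This solution has no extension to $\R^n\times(0,T_j)$ as a distribution solution with $v_t\in L^p_{\rm loc}$.
\end{theorem}

Together with the known blow-up for $p\le p_G(n+\mu)$, this gives the critical exponent.

\begin{corollary}
If $n=4$ and $0\le\mu\le2$, or if $n=5$ and $0\le\mu\le1$, then
\[p_c=\max\{p_G(n+\mu),\,p_*(\mu)\}.\]
\end{corollary}

For the damping $\mu=2$ of \cite{DLR,KS} in four dimensions, $p_c$ is thus $\sqrt2$ and not $7/5$. For the undamped equation in five dimensions it is $(1+\sqrt5)/2$ and not $3/2$.

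\begin{remark}
The exponent $p_*$ arises as follows. If $v_t$ has a simple zero along a piece of the null plane $x_1=t$, then $|v_t|^p$ emits a flat front with the singularity $|x_1-t|^p$. Its part of frequency $\lambda$ has size $\epsilon^p\lambda^{-p}$ and does not spread before time $\lambda$. Hence $v_t\approx\epsilon^pt^{-p-\mu/2}$ along one light ray, and $\int^T|v_t|^{p-1}dt\approx\epsilon^{p(p-1)}T^\kappa$ there. In linear theory, the slow decay of such fronts is known from the ``electromagnetic missiles'' of Wu \cite{Wu}.
\end{remark}

\begin{remark}
The data in Theorem \ref{T3} are tuned to the sequence $\epsilon_j$, and we do not claim blow-up for every small $\epsilon$. We leave open the endpoint $p=p_*(\mu)$, and the value of $p_c$ for the remaining pairs $(n,\mu)$.
\end{remark}

Theorems \ref{T1} and \ref{T2} are proved in Section 2. Theorem \ref{T3} is proved in Section 3, where we follow a positive classical solution ahead of the flat front until a test function argument applies.

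In both sections we write $t$ for $1+t$, so that the data are given at $t=1$. With $u=t^{\mu/2}v$, equation (\ref{eq}) becomes
\begin{equation}\label{ueq}
Pu=t^{-\gamma}|Nu|^p,\qquad P=\Box+\frac m{t^2},\quad N=\partial_t-\frac\mu{2t},
\end{equation}
where $m=\mu(2-\mu)/4$ and $\gamma=\mu(p-1)/2$. We put $k=(n-1)/2$. Then $p>p_G(n+\mu)$ means $\gamma+k(p-1)>1$.

\section{Global existence and lower bound of the lifespan}
In this section $n\in\{4,5\}$ and $0\le\mu\le2$, so $m\ge0$. As in \cite{HWY} we use local energy estimates of Morawetz and Keel--Smith--Sogge type \cite{KSS}. Radial symmetry is replaced by angular regularity, in the spirit of \cite{St,FW}.

Let $\Lambda=(1-\Delta_{S^{n-1}})^{1/2}$ and $\|F\|_{Y^s}=\|F\|_{H^s}+\|\Lambda^sF\|_{L^2}$. For a small $\delta>0$ we define, on a time interval $[1,T)$,
\begin{align*}
\|w\|_{X^s}&=\|w\|_{L^\infty Y^s}+\|\jx^{-1/2-\delta}w\|_{L^2Y^s},\\
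\|G\|_{X^s_*}&=\inf_{G=G_1+G_2}\big(\|G_1\|_{L^1Y^s}+\|\jx^{1/2+\delta}G_2\|_{L^2Y^s}\big).
\end{align*}

\begin{lemma}\label{L21}
Let $s\ge0$, let the data of $u$ be supported in $|x|\le\rho$, and put $\mathcal I=\|(u,u_t)(1)\|_{H^{s+n}}+\|Pu\|_{X^s_*}$. Then $\|Nu\|_{X^s}\lesssim\mathcal I$. If $2<a\le\infty$ and $s>n/2-1/a$, then also
\[\|\jx^{k-2/a}Nu\|_{L^aL^\infty}\lesssim\mathcal I.\]
The constants do not depend on $T$.
\end{lemma}

\begin{proof}
By Hardy's inequality in $t$ it suffices to estimate $u_t$. Let $G=Pu$. The energy $\mathsf E=\int(|\partial u|^2+mu^2/t^2)dx$ satisfies $\mathsf E'+2m\int u^2/t^3=2\int Gu_t$.

Let $\phi=\phi_0(|x|)+C_0\jx$, where $\phi_0'(r)=\int_0^r\langle r'\rangle^{-1-2\delta}dr'$. Since $-\Delta^2\jx\ge3\jx^{-3}$, for large $C_0$ we have $\nabla^2\phi\ge\varphi:=\jx^{-1-2\delta}$ and $-\Delta^2\phi\ge\jx^{-3}$. The operator $A=\nabla\phi\cdot\nabla+\frac12\Delta\phi$ is skew-symmetric, so the potential drops out of the first of the identities
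\begin{align*}
\frac d{dt}\int u_tAu&=\int\Big(-\nabla^2\phi(\nabla u,\nabla u)+\frac14u^2\Delta^2\phi+GAu\Big),\\
\frac d{dt}\int\varphi uu_t&=\int\varphi\Big(u_t^2-|\nabla u|^2-\frac{mu^2}{t^2}+uG\Big)+\frac12\int u^2\Delta\varphi .
\end{align*}
We integrate the three identities and use $\varphi/t^2\le t^{-3}+\jx^{-3}$ and Hardy's inequality in $x$. This gives
\[\|(\partial u,u/\jx)\|_{X^0}^2\lesssim\mathsf E(1)+\iint|G|(|\partial u|+|u|/\jx).\]
Commuting with $\langle\nabla\rangle^s$ and $\Lambda^s$, we get $\|\partial u\|_{X^s}\lesssim\mathcal I$.

Define $q$ by $2k/q=k-2/a$, so that $(a,q)$ is wave admissible. For dyadic $\lambda>0$ and $l\ge1$, let $u'$ be the part of $u$ with $|\nabla|\sim\lambda$ and $\Lambda\sim l$, and put $\mathcal I'=\max(\lambda,l)^{-s}\mathcal I$. Since $\|u'(t)\|_{L^2}\lesssim\min(t,1/\lambda)\mathcal I'$, we have $\|u'/t^2\|_{L^1L^2}\lesssim\log(2+1/\lambda)\mathcal I'$. The Strichartz estimate \cite{KT}, the dual of the estimate above with $m=0$, and the Christ--Kiselev lemma \cite{CK} yield
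\[\|u'_t\|_{L^aL^q}\lesssim\lambda^{n/2-n/q-1/a}\log(2+1/\lambda)\mathcal I'.\]
We have $r^{n-1}\|F(r\cdot)\|^q_{L^q(S^{n-1})}\le q\|F\|_q^{q-1}\|\nabla F\|_q$. With Bernstein's inequality, on the sphere for $|x|\ge1$ and on $\R^n$ for $|x|\le1$, this gives
\[\jx^{2k/q}|u'_t|\lesssim\lambda^{1/q}\max(\lambda,l)^{2k/q}\|u'_t\|_q.\]
Finally, $\sum_{\lambda,l}\lambda^{1/2+1/a}\max(\lambda,l)^{k-2/a-s}\log(2+1/\lambda)$ converges.
\end{proof}

We use the following known result (\cite{Ka}; see also \cite[Section 5.4]{RS}). For $p>1$, $1\le s<p+1/2$ and real $F\in H^s(\R)$,
\begin{equation}\label{kateb}
\||F|^p\|_{H^s(\R)}\lesssim\|F\|_{L^\infty}^{p-1}\|F\|_{H^s(\R)}.
\end{equation}

\begin{lemma}\label{L22}
Let $1\le s<\min\{3,p+1/2\}$ and let $F,G$ be real. Suppose that $|Z^iF|\le M$ for $0\le i\le3$ and each $Z\in\{\partial_j,\ x_j\partial_l-x_l\partial_j\}$. Then
\[\||F+G|^p\|_{Y^s}\lesssim M^{p-1}\|F\|_{Y^s}+(M+\|G\|_{L^\infty})^{p-1}\|G\|_{Y^s}.\]
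\end{lemma}

\begin{proof}
Consider first the analogous inequality in $H^s(\R)$, for functions supported in a unit interval. If $\|G\|_\infty\le M$, it follows from (\ref{kateb}). Otherwise $\|F\|_{H^s}\lesssim M\lesssim\|G\|_{H^s}$, and it follows again. A partition of unity of the form $\sum\chi_j^p=1$, for which $|F+G|^p=\sum|\chi_j(F+G)|^p$, extends it to the line and to the circle.

Now square and integrate over the orbits of each $Z$. This suffices because $\|F\|_{Y^s}\sim\sum_Z\|(1-Z^2)^{s/2}F\|_{L^2}$. For the rotations, this equivalence follows from Jensen's inequality on each eigenspace of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
If $p>k$, let $a=\infty$. If $p\le k$, choose $a>2$ with $k-1/a$ slightly smaller than $p$, which is possible since $p>k-1/2$. Fix $s$ with $n/2-1/a<s<\min\{3,p+1/2\}$, and put
\[a_1=a/(p-1)>1,\qquad\kappa'=1-\gamma-(k-1/a)(p-1)+3\delta .\]
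Take $\delta$ so small that $\gamma+k(p-1)\ge1+3\delta$. We can arrange that $\kappa'<0$ in Theorem \ref{T1}, and that $\kappa'$ is arbitrarily close to $\kappa$ in Theorem \ref{T2}.

As in \cite{KS}, we split off the free solution $u^0$. Write $w^0=Nu^0$ and $Nu=w^0+w$. Let $\mathcal B$ be the set of $w$ supported in $|x|\le t+\rho$ with
\[\|w\|_{X^s}+\|\jx^{k-2/a}w\|_{L^aL^\infty}\le C_1\epsilon^p.\]
It is complete for the metric of $X^0$. Let $\phi_j$, $j\ge0$, be radial cutoffs to $\jx\sim2^j$ with $\sum\phi_j^p=1$. Only $2^j\lesssim t$ occur. By Lemma \ref{L21} with $a=\infty$, the function $F=\phi_jw^0$ satisfies the hypothesis of Lemma \ref{L22} with $M\lesssim\epsilon2^{-jk}$. Hence
\[\|t^{-\gamma}|\phi_j(w^0+w)|^p\|_{Y^s}\lesssim\epsilon^{p-1}2^{-j(1+3\delta)}\big(\|\phi_jw^0\|_{Y^s}+\|\phi_jw\|_{Y^s}\big)+V_j\|\phi_jw\|_{Y^s},\]
where $V_j(t)=2^{-j\gamma}\|\phi_jw(t)\|_\infty^{p-1}$.

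Put $\Gamma=T^{\max(\kappa',0)}(C_1\epsilon^p)^{p-1}$. Then $\|V_j\|_{L^{a_1}}\lesssim\Gamma2^{-j(1-1/a_1+3\delta)}$. So the integral of $V_j$ over the times where $V_j>\Gamma2^{-j(1+3\delta)}$ is $O(\Gamma2^{-3j\delta})$. We estimate these times in $L^1Y^s$ and the rest in the weighted $L^2Y^s$ norm. When $a=\infty$, only the latter norm is needed. Summing in $j$, we obtain
\[\|t^{-\gamma}|w^0+w|^p\|_{X^s_*}\lesssim\epsilon^p+(\epsilon^{p-1}+\Gamma)\|w\|_{X^s}.\]
The same splitting shows that the nonlinearity is Lipschitz on $\mathcal B$ from $X^0$ to $X^0_*$, with constant $O(\epsilon^{p-1}+\Gamma)$.

By Lemma \ref{L21}, the Duhamel map is a contraction of $\mathcal B$ if $C_1$ is large and $\epsilon,\Gamma$ are small. This allows $T=\infty$ if $\kappa'<0$, and $T\sim\epsilon^{-p(p-1)/\kappa'}$ otherwise.
\end{proof}

\section{Upper bound of the lifespan}
We now assume the hypotheses of Theorem \ref{T3}. They give
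\begin{equation}\label{range}
0<\kappa<(k-p)(p-1),\qquad1<p<\min\{k,2\}.
\end{equation}
The proof has three parts. We first solve the equation which governs the rescaled solution near the ray. A front made of many dyadic pieces drives this solution close to an ODE blow-up, and one larger piece then makes it vary sharply. Next we construct small smooth data which emit this front. Finally we show that no weak solution can sustain the sharp variation.

The parameters $\eta$, $I$, $\tau_0$, $\sigma$, $\epsilon$ below are chosen in this order.

\subsection{Null coordinates and weights}
For a large constant $\tau_0$ put
\[t=\tau_0+\tau-y/2,\quad x_1=\tau+y/2,\quad z=(x_2,\dots,x_n)\in\R^{2k}.\]
We work in $\tau,y>0$, and $\Delta,\nabla$ now act on $z$. With $D=-\partial_y$ and $D^{-1}=\int_y^\infty$,
\[\partial_t=D+\tfrac12\partial_\tau,\qquad\Box=2\partial_\tau D-\Delta.\]
Along future directed causal curves $\tau$ increases, while $y$ and $\ell=y+|z|^2/(2\tau)$ decrease.

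Let $\bar k=\lceil k\rceil$, and let $\xi'$ denote the first $2k$ components of $\xi\in\R^{2\bar k}$. Define
\begin{equation}\label{S}
S(\tau)G(y,z)=(2\pi)^{-\bar k}\int_{\R^{2\bar k}}(D^{\bar k}G)\big(y+|\xi|^2/2,\,z+\sqrt\tau\xi'\big)d\xi .
\end{equation}
For $G$ decaying like a symbol as $y\to\infty$, integration by parts gives $S(0)G=G$ and $2\partial_\tau SG=D^{-1}\Delta SG$. So Duhamel's formula for $\Box q=DG$ is
\[q(\tau)=S(\tau-\tau_1)q(\tau_1)+\frac12\int_{\tau_1}^\tau S(\tau-\tau')G(\tau')d\tau'.\]
It involves only the causal past of $(\tau,y,z)$.

Fix $\delta=\frac14\min\{2-p,k-p\}$ and put
\[R^2=1+\tau y+|z|^2,\quad y_*=R^2/\tau,\quad\Omega=y^{p-2}(1+\tau y)^\delta R^{-2k-2\delta},\quad\Theta=D^{-2}\Omega.\]
The function $y^{2-p-\delta}\Omega$ decreases in $y$. Direct integration gives
\begin{equation}\label{wts}
\Theta\sim\tau^{-p}R^{2(p-k)}=\tau^{-k}y_*^{p-k},\qquad y\Omega\lesssim D^{-1}\Omega\lesssim\Theta/y_*\lesssim y_*\Omega .
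\end{equation}
In particular $(D^{-1}\Omega)^2\lesssim\Theta\Omega$. By the Cauchy--Schwarz inequality, this last bound persists for sums of rescaled copies of $\Omega$.

\begin{lemma}\label{L31}
Let $0\le\tau'<\tau$ and $0<d\le y$. Suppose that
\[|D^{\bar k}G(y+r,z')|\le(d+r)^{-\bar k}\Omega(\tau',y+r,z')\quad\mbox{for all }r\ge0,\ z'.\]
Then $|S(\tau-\tau')G(y,z)|\lesssim(y/d)^k\Omega(\tau,y,z)$. If $\tau'\ge\tau/2$, then $(y/d)^k$ can be replaced by $1+\log(y/d)$.
\end{lemma}

\begin{proof}
After integrating out the extra variable when $\bar k\ne k$, we must bound
\[\int_{\R^{2k}}(d+|\xi|^2)^{-k}\Omega(\tau',y+|\xi|^2/2,z+\sqrt{\tau-\tau'}\xi)d\xi.\]
The function $\varpi_s(z)=(1+s)^\delta(1+s+|z|^2)^{-k-\delta}$ has a fixed finite integral. Its mean over the ball of center $z$ and radius $\sqrt{s'}$ is $O(\varpi_{s+s'}(z))$. Indeed, this bound holds pointwise if $s'\le1+s$ or $|z|^2\ge4s'$, and otherwise the mean is $O(s'^{-k})$.

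Let $d=y$. The region $y+|\xi|^2\sim2^iy$ then contributes at most a constant times
\begin{equation}\label{dyad}
(2^iy)^{p-2}\varpi_{2^i\tau y}(z)\le2^{-i(2-p-\delta)}\Omega(\tau,y,z),
\end{equation}
which is summable over $i\ge0$. The first claim follows. For the second, the weight in the integrand is comparable to $\Omega(\tau,y,z)$ when $|\xi|^2\le y$.
\end{proof}

For $0\le\chi\in C_0^\infty(\R^{2k})$, $\chi\ne0$, the front of density $\chi$ is the free wave
\begin{equation}\label{W}
W[\chi]=D^{-2}S(\tau)[y^{p-2}\chi]=c_0\tau^{-p}\int(2\tau y+|z-z'|^2)^{p-k}\chi(z')dz',\qquad c_0>0.
\end{equation}
It satisfies $W[\chi]\sim\Theta$ and $0<D^2W[\chi]\lesssim\Omega$.

\subsection{The limit equation}
The limit equation is $\Box w=D(\tau^{-\gamma}w^p)$, in the integral form
\begin{equation}\label{model}
w=W+\frac12D^{-2}\int_0^\tau S(\tau-\tau')D^2(\tau'^{-\gamma}w^p)d\tau',\qquad W=W[\chi].
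\end{equation}
We compare it with an ODE, as one does in the John--H\"ormander theory \cite{Ho}. The solution of $2\Psi_\tau=\tau^{\kappa-1}\Psi^p$, $\Psi(0)=Z$, is
\[\Psi(\tau,Z)=Z\Big(1-\frac{p-1}{2\kappa}\tau^\kappa Z^{p-1}\Big)^{-1/(p-1)}.\]
Given $Z_*\sim1$, let $\tau_*\sim1$ be the blow-up time of $\Psi(\cdot,Z_*)$. Put $L=\tau_*-\tau$, $p'=p/(p-1)$ and
\begin{equation}\label{bg}
\begin{gathered}
\bar w=\tau^{-p}\Psi(\tau,Z_*)\sim\tau^{-p}L^{1-p'},\qquad E=\Psi_Z(\tau,Z_*)\sim L^{-p'},\\
V=p\tau^{-\gamma}\bar w^{p-1}=2E'/E\sim\tau^{\kappa-1}/L.
\end{gathered}
\end{equation}

Fix $0\le\chi_0\in C_0^\infty(|z|<1)$, $\chi_0\neq0$. For small $\eta>0$ and a large integer $I$ put $\nu=1/I$,
\[\chi_*(z)=\eta\chi_0(z)+\nu\sum_{i=1}^I4^{-ip}\chi_0(2^{-i}z),\]
\[\beta=\tfrac18\min\{1,k-p\},\quad L_1=\eta^{3/4},\quad L_2=\eta^{1+\beta},\quad y_1=\tfrac12,\quad y_2=K=\eta^{-1/4}.\]

\begin{proposition}\label{P32}
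For every sufficiently small $\eta$ there is $I$ with the following property. Let $\chi=b\chi_*$, with $b$ smooth and $1/2\le b\le2$. Then there are $Z_*\sim1$ and a solution $w_\infty$ of (\ref{model}) on $\mathcal D_1\cup\mathcal D_2$, where $\mathcal D_i=\{0<\tau\le\tau_*-L_i,\ y\ge y_i\}$, such that
\begin{equation}\label{jump}
w_\infty-\bar w\sim\eta E\,y^{p-k}\qquad\mbox{for }\tau\ge\tau_*/2,\ y\le2K,\ |z|\le1.
\end{equation}
These implicit constants do not depend on $\eta,I,b$. With constants depending on $\chi$, we have $w_\infty\sim\Theta$ and $|(y\partial_y)^j\partial_z^\alpha D^2w_\infty|\lesssim\Omega$ for all $j,\alpha$, and these derivatives are continuous.
\end{proposition}

\begin{proof}
We take $y$ complex with $|\arg y|\le1/k$, and evaluate all weights at $|y|$. Lemma \ref{L31} remains valid because $|y+r|\sim|y|+r$. Constants $C_\eta$ depend on $\eta$ but not on $I,b$. The symbol $o(1)$ refers to $I\to\infty$.

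\emph{Step 1: an approximate solution.} Write $W=\eta W^\flat+\tau^{-p}Z$ with $W^\flat=W[b\chi_0]$. Then
\[Z=\nu\sum_{i=1}^I\Phi_i(4^{-i}\tau y,2^{-i}z),\quad\Phi_i(s,z)=c_0\int(2s+|z-z'|^2)^{p-k}b(2^iz')\chi_0(z')dz'.\]
The $\Phi_i$ are uniformly Lipschitz, and $|\arg\Phi_i|\le1$. Set $Z_*=\nu\sum\Phi_i(0,0)\sim1$. Since $Z=\nu\sum_{2^i\ge R}\Phi_i(0,0)+O(\nu)$, we have
\begin{equation}\label{Z}
|Z|\le Z_*+C\nu,\qquad|Z-Z_*|\lesssim\nu\log(2R).
\end{equation}
Put
\[\Omega_1=\nu\sum_{i=1}^I16^{-i}\Omega(\tau,4^{-i}y,2^{-i}z),\quad\Theta_1=D^{-2}\Omega_1,\quad Y=\nu\min\{1,(2^I/R)^{2(k-p)}\}.\]
Termwise we have $|Z|\sim\tau^p\Theta_1$ and $|D^2Z|\lesssim\tau^p\Omega_1$. Summing geometric series, whose main term has $2^i\sim\min(R,2^I)$, we find
\[y_*|DZ|+R|\nabla Z|\lesssim Y\lesssim\min\{|Z|,\,y_*^2\tau^p\Omega_1\},\qquad\Omega_1\lesssim\nu|y|^{p-2}R^{-2p}.\]
The Cauchy--Schwarz inequality in (\ref{W}) then gives $|\nabla DZ|\lesssim R\tau^{p-1}\Omega_1$.

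Let $w_a=\tau^{-p}\Psi(\tau,Z)$. By (\ref{Z}) it is defined for $\tau\le\tau_*-L_2$ when $I$ is large. It satisfies $C_\eta^{-1}\Theta_1\le|w_a|\le C_\eta\Theta_1$ and $|D^2w_a|\le C_\eta\Omega_1$. Since $\Box(\tau^{-p}Z)=0$ and $Z_\tau=-(y/\tau)DZ$,
\[\mathcal R:=\Box w_a-D(\tau^{-\gamma}w_a^p)=-\tau^{-p}\Psi_{ZZ}\Big(\frac{2y}\tau(DZ)^2+\nabla Z\cdot\nabla Z\Big).\]
We have $|\partial_Z^j\Psi|\le C_\eta\tau^\kappa|Z|^{p-j}$ for $j=2,3$. Hence
\begin{equation}\label{res}
|D\mathcal R|\le C_\eta\tau^{\kappa-1}|Z|^{p-2}Y\Omega_1\le C_\eta\nu^{p-1}\tau^{\kappa-1}\Omega_1 .
\end{equation}

\emph{Step 2: a linear estimate.} As in the Cauchy--Kowalevski theorem, we use shrinking domains. Let $\iota=\frac14\min\{\kappa,\beta\}$ and
\[\Sigma_\tau=\Big\{y:\ |\arg y|<\frac{2-(\tau/\tau_*)^{\iota/k}}{2k},\ \operatorname{Re}y>K_\tau\Big\},\]
where $K_\tau=0$ for $\tau\le\tau_*-L_1$, and $K_\tau=K\tau/(2\tau_*)$ for $\tau_*-L_1<\tau\le\tau_*-L_2$. If $y\in\Sigma_\tau$, $r\ge0$ and $\tau'<\tau$, the distance from $y+r$ to $\partial\Sigma_{\tau'}$ is at least a constant times $r+(\tau^{\iota/k}-\tau'^{\iota/k})|y|$. For holomorphic $G$, Cauchy's estimate and Lemma \ref{L31} therefore show that
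\begin{equation}\label{hol}
|G|\le\Omega(\tau')\mbox{ on }\Sigma_{\tau'}\ \Longrightarrow\ |S(\tau-\tau')G|\lesssim(\tau-\tau')^{-\iota}\Omega(\tau)\mbox{ on }\Sigma_\tau .
\end{equation}
By scaling and linearity of the majorant, the same holds for positive combinations of $\Omega$ and $\Omega_1$.

\emph{Step 3: the fixed point.} We seek $w=w_a+e$ with $e=D^{-2}q$, and define $\mathcal N=\tau^{-\gamma}D^2(w^p-w_a^p)-Vq$. We solve
\begin{equation}\label{fix}
q=\eta ED^2W^\flat+\frac12\int_0^\tau\frac{E(\tau)}{E(\tau')}S(\tau-\tau')(\mathcal N-D\mathcal R)d\tau'
\end{equation}
among functions which are holomorphic on $\Sigma_\tau$, real for real $y$, and satisfy
\[|q|\le\cM=\cM_0+\cM_1,\qquad\cM_0=A_0\eta E\Omega,\quad\cM_1=\nu^{(p-1)/2}e^{A_1\tau}\Omega_1.\]
Here $A_0$ is fixed so that $|D^2W^\flat|\le A_0\Omega/2$. The constant $A_1$ will depend only on $\eta$. We claim that, for large $I$,
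\begin{equation}\label{Nb}
|\mathcal N|\le C\eta^\beta V\cM_0+C_\eta\tau^{\kappa-1}\cM_1,
\end{equation}
with $C,C_\eta$ independent of $A_1$.

Put $\mathcal Y=(D^{-2}\cM)\Omega_1/\Theta_1$. We have $|De|^2\lesssim\cM D^{-2}\cM$ and $|Dw_a|^2\le C_\eta\Theta_1\Omega_1$. So if $|e|\le|w_a|/2$, the chain rule gives
\begin{equation}\label{Nc}
|\mathcal N|\lesssim\big(|p\tau^{-\gamma}w^{p-1}-V|+\tau^{-\gamma}|w_a|^{p-2}D^{-2}\cM\big)\cM+C_\eta\tau^{\kappa-1}\big(\mathcal Y+\sqrt{\mathcal Y\cM}\big).
\end{equation}
Let $R_1=\nu^{-1/(k-p)}$. We distinguish two regions.

Where $R\ge R_1$, the term of $\Omega_1$ with $2^i\sim R_1$ shows that $\Omega\lesssim\nu\Omega_1$ and $\Theta\lesssim\nu\Theta_1$. Thus $\cM+\mathcal Y\lesssim\cM_1$ and $D^{-2}\cM=o(|w_a|)$, which gives (\ref{Nb}).

Where $R\le R_1$, we have $w_a=\bar w(1+o(1))$ and $\Theta_1\sim\tau^{-p}$ by (\ref{Z}). The choice of $L_1,L_2,K$ gives
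\[D^{-2}\cM/\bar w\lesssim\eta R^{2(p-k)}/L+o(1)\lesssim\eta^\beta .\]
So the first term of (\ref{Nc}) is $O(\eta^\beta V\cM)$. Moreover $\Theta\Omega_1/\Theta_1\lesssim\nu R^{2\delta}\Omega\le\nu^{1/2}\Omega$, and so $\mathcal Y\lesssim\nu^{1/2}\cM_0+\cM_1$. Young's inequality now gives (\ref{Nb}).

We have $\int_0^\tau V(\tau')(\tau-\tau')^{-\iota}d\tau'\lesssim L_2^{-\iota}\le\eta^{-\beta/2}$. Also $\int_0^\tau\tau'^{\kappa-1}(\tau-\tau')^{-\iota}e^{-A_1(\tau-\tau')}d\tau'$ tends to zero as $A_1\to\infty$, uniformly in $\tau\le\tau_*$. By (\ref{res}), (\ref{hol}) and (\ref{Nb}), for large $A_1$ the integral term in (\ref{fix}) is at most
\begin{equation}\label{err}
C\eta^{\beta/2}\cM_0+\cM_1.
\end{equation}
Hence (\ref{fix}) preserves the set $|q|\le\cM$.

Now allow constants to depend on $\chi$, so that $\cM\sim\Omega$. At each time the map $q\mapsto\mathcal N$ is Lipschitz for the norm $\sup|q|/\Omega$, with constant $C\tau^{\kappa-1}$. So (\ref{fix}) is a contraction for the norm $\sup e^{-A_2\tau}|q|/\Omega$ with $A_2$ large. Since $\partial_z$ commutes with $S$, the same estimate bounds $\partial_z^\alpha q/\Omega$ by induction on $|\alpha|$. Cauchy's estimate bounds the $y$-derivatives.

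The function $D^2(w-W)$ solves $\Box(\cdot)=D^3(\tau^{-\gamma}w^p)$ and is $o(\Omega)$ as $\tau\to0$. So $w_\infty=w$ solves (\ref{model}). Finally, on the set in (\ref{jump}) we have $W^\flat\sim\Theta\sim y^{p-k}$, and (\ref{err}) gives
\[w_\infty-\bar w=\eta E\big(W^\flat+O(\eta^{\beta/2}\Theta)\big)+o(1).\qedhere\]
\end{proof}

\subsection{A free wave that vanishes on a piece of a null plane}
Fix $\eta$ and $I$, and take $\tau_0$ large. Put $t_1=2\tau_0-4$ and
\[Q_r=\{y=0,\ |\tau-\tau_0|<r,\ |z|<r\sqrt{\tau_0}\}.\]
The next lemma lets us prescribe $Nu$ on a part of the plane $y=0$ by means of an incoming wave.

\begin{lemma}\label{L33}
There is a continuous linear map $\mathcal C$ from $C_0^\infty(Q_{1/4})$ to smooth solutions of $Pu=0$ in $\{y\ge0,\ t\ge t_1\}$ with the following properties.

{\rm(i)} $\mathcal C\psi$ is supported in $\{\tau\le\tau_0+1,\ \ell\le11\}$.

{\rm(ii)} $N\mathcal C\psi=\psi$ on $Q_{1/2}$.

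{\rm(iii)} $DN\mathcal C\psi$ everywhere, and $N\mathcal C\psi$ on $\{y=0\}\setminus Q_{1/2}$, are $O([\psi])$, where $[\psi]=\sum_{|\alpha|\le2n}\|\partial_z^\alpha\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(Q_1)$. The characteristic problem $Pu=0$, $u|_{y=0}=\phi$, $u=0$ for $\tau\ge\tau_0+1$, has a smooth solution supported in the causal past of $Q_1$. (Match the Taylor series at $y=0$ and remove the error by solving backward; see \cite{Re}.) This gives (i). The equation reads
\begin{equation}\label{tr}
2\partial_\tau Du=\Delta u-mu/t^2,
\end{equation}
so the trace of $Nu$ on $y=0$ is
\[\mathcal T\phi=\frac12\phi_\tau-\frac{\mu\phi}{2t}-\frac12\int_\tau^\infty\Big(\Delta\phi-\frac{m\phi}{t^2}\Big)d\tau'.\]

The operator $2\partial_\tau\mathcal T$ equals $\partial_\tau^2+\Delta$ up to lower order terms with coefficients $O(1/\tau_0)$. Hence $\partial_\tau\mathcal T\phi_1=\psi_\tau$ has a solution $\phi_1\in H_0^1(Q_1)$. Multiply it by a cutoff equal to $1$ on $Q_{3/4}$ to get $\phi_2\in C_0^\infty(Q_1)$. On $Q_{3/4}$, the difference $\mathcal T\phi_2-\psi$ is a function $\psi_1(z)$.

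Choose $\vartheta\in C_0^\infty(\tau_0+\frac34,\tau_0+1)$ with integral $1$, and put $m_1=m\int\vartheta t^{-2}d\tau$. By a fundamental solution and cutoffs, find $\phi_3\in C_0^\infty(|z|<\sqrt{\tau_0})$ with $(\Delta-m_1)\phi_3=2\psi_1$ for $|z|\le\sqrt{\tau_0}/2$. Then $\phi=\phi_2+\vartheta\phi_3$ gives (ii).

Interior elliptic estimates give $\|\partial_z^\alpha\phi\|_{H^1}\lesssim[\psi]$ for $|\alpha|\le2n$, and the bound for $\mathcal T\phi$ outside $Q_{1/2}$. The energy inequality and Sobolev's inequality give $|\partial_z^\alpha u|\lesssim[\psi]$ for $|\alpha|\le4$. By (\ref{tr}), the same bound holds for $\partial_\tau Du$, $Du$ and $D^2u$. This proves (iii).
\end{proof}

Let $\sigma>0$ be small and put
\[\Pi=\{(\tau,z):\ |\tau-\tau_0|\le\sigma\chi_*(z),\ |z|\le2^I\}.\]
Choose a smooth function $0\le\psi_2\le1$ of $((\tau-\tau_0)/\sigma,z)$ whose zero set is $\Pi$ and which equals $1$ outside a compact set. Let $\psi_0=\exp(1-1/\psi_2)$. Then $1-\psi_0\in C_0^\infty(Q_{1/4})$, and $|\partial^\alpha\psi_0|\lesssim\psi_0^{1-\theta}$ for every $\theta>0$. On $\mathcal O=\{y>0,\ t\ge t_1,\ \ell<13\}$ define
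\[H=e^{-1/(13-\ell)},\qquad\omega=y+\psi_0,\qquad\lambda=\omega^{-p}\Omega/\Theta\gtrsim1.\]

From now on, constants may depend on everything except $\epsilon$. We write $F\prec M$ if, for all $j,\alpha,\alpha'$ and every $\theta>0$,
\[|\partial_y^j\partial_z^\alpha\partial_{\tau,z}^{\alpha'}F|\lesssim y^{-j-\theta|\alpha'|}(\tau y)^{-|\alpha|/2}H^{-\theta}M\quad\mbox{in }\mathcal O.\]
We write $F\in\cS(M)$ if $D^iF\prec\lambda^{i/2}M$ for $i=0,1,2$. The Leibniz and chain rules give three facts:
\begin{itemize}
\item $\cS(M)\cS(M')\subset\cS(MM')$.
\item If $F\in\cS(M)$ and $F\gtrsim M$, then $F^a\in\cS(M^a)$ for every real $a$.
\item If $F\in\cS(1)$ and $\mathsf f\in C_0^\infty(\R)$, then $\mathsf f(F)\in\cS(1)$.
\end{itemize}

\begin{lemma}\label{L34}
For small $\sigma$ there is a smooth solution $u^0$ of $Pu^0=0$ in $\{y\ge0,\ t\ge t_1\}$, supported in $\ell\le13$, such that $w^0=Nu^0$ satisfies
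\[w^0\sim\omega H\tau^{-k},\qquad w^0\in\cS(\omega H\tau^{-k}),\qquad|\partial^\alpha w^0|\lesssim H^{1-\theta}.\]
Moreover the density
\begin{equation}\label{chi}
\chi(z):=\frac{p(p-1)}2\int1_\Pi\,\big[t^{-\gamma}(\partial_yw^0)^p\big]_{y=0}\,d\tau
\end{equation}
has the form $b\chi_*$ required in Proposition \ref{P32}.
\end{lemma}

\begin{proof}
Take a smooth $h(\ell)$ which is positive on $[0,13)$, equal to $1+\ell$ on $[0,12]$, equal to $H$ near $13$, and zero beyond. We start from Bateman's solutions $\tau^{-k}h_0(\ell)$ of the wave equation \cite{Ba}, and put
\[u^B=\tau^{-k}\sum_{j\ge0}(\tau/t)^jh_j(\ell),\qquad h_0=D^{-1}h.\]
A direct computation shows that $Pu^B=0$ if
\[(j+1)\big[(2\tau_0-\ell)Dh_{j+1}+(k-j-1)h_{j+1}\big]=-\big(j(j+1)+m\big)h_j.\]
We solve this with $h_{j+1}=0$ for $\ell\ge13$. Iteration gives
\[|h_j|\le(C/\tau_0)^jj!\,D^{-j}h_0\le(13C/\tau_0)^jh_0,\]
and the recursion then bounds the derivatives. So the series converges, and $|\partial_{\tau,y}^{\alpha'}\partial_z^\alpha u^B|\lesssim\tau^{-k-|\alpha|/2}H^{1-\theta}$. With constants independent of $\tau_0$,
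\[Nu^B=\tau^{-k}\big(h+O(H/\tau_0)\big),\qquad\partial_yNu^B=\tau^{-k}\big(h'+O(1/\tau_0)\big).\]

Let $\psi=(1-\psi_0)Nu^B|_{y=0}$, so that $[\psi]=O(\sigma^{1/2})$, and put $u^0=u^B-\mathcal C\psi$. By Lemma \ref{L33}, the trace of $w^0$ equals $\psi_0Nu^B$ on $Q_{1/2}$ and is comparable to $Nu^B$ elsewhere. On $\{\tau\le\tau_0+1,\ \ell\le12\}$, the quantity $\tau_0^k\partial_yw^0$ is as close to $1$ as we like.

Integration from $y=0$ gives the stated bounds, since $\psi_0^{1-\theta}\le y^{-\theta}\omega$ and $\lambda\gtrsim\omega^{-2}$ near $\Pi$. Finally, $\chi/\chi_*$ is smooth and nearly constant. We multiply $u^0$ by a positive constant to make it close to $1$.
\end{proof}

\subsection{The iteration}
Let $W,w_\infty,\tau_*$ belong to the density (\ref{chi}). Put
\[T=\epsilon^{-p(p-1)/\kappa},\qquad\fm=\frac1T+\frac{\tau/T}{1+T\ell},\]
and restrict to $\tau\le\tau_*T$. Both $H$ and $\fm$ increase along future directed causal curves.

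Let $\mathcal E$ be the forward solution operator of $P$. Let $\vartheta_0(t)$ be smooth, equal to $0$ for $t\le t_1$ and to $1$ for $t\ge t_1+1$. Let $\zeta_0\in C_0^\infty(Q_{1/4})$ equal $1$ near $\Pi$. Define
\[\mathcal GG=\mathcal EG-\vartheta_0\,\mathcal C\big[\zeta_0\,N\mathcal EG|_{y=0}\big].\]
Then $P\mathcal GG=G$ for $t\ge t_1+1$, and $N\mathcal GG$ vanishes on $y=0$ near $\Pi$.

\begin{lemma}\label{L35}
Let $A\ge0$, and let $G$ be smooth in $y>0$ and supported in $\overline{\mathcal O}$. Suppose that $D^2G\prec\varrho(\tau)H^p\fm^A\Omega$ with $\int\varrho\,d\tau\lesssim1$. Then $e=N\mathcal GG$ satisfies
\[D^2e\prec H^p\fm^A\Omega,\qquad e\in\cS(\omega H^p\fm^A\Theta),\]
\begin{equation}\label{main}
D^2e=\frac12\int_0^\tau S(\tau-\tau')D^2G\,d\tau'+O(y^\delta\Omega)\qquad\mbox{for }\tau>\tau_0+1.
\end{equation}
\end{lemma}

\begin{proof}
We use the Hadamard series
\begin{equation}\label{had}
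\begin{gathered}
\mathcal E=\sum_{j\ge0}a_jt^{-j}\Box^{-1-j}t^{-j},\qquad a_0=1,\quad a_{j+1}=-(j(j+1)+m)a_j,\\
\Box^{-1-j}G=\int_0^\tau\frac{(\tau-\tau')^j}{2^{j+1}j!}S(\tau-\tau')D^{-1-j}G\,d\tau'.
\end{gathered}
\end{equation}
To check it, use $2j\partial_t\Box^{-1-j}=t\Box^{-j}-\Box^{-j}t$. With $B_j=t^{-j-1}\Box^{-j}t^{1-j}$ this gives $Pt^{-j}\Box^{-1-j}t^{-j}=B_j+(j(j+1)+m)B_{j+1}$, and the sum telescopes.

Consider first the integral in (\ref{main}). The derivatives $\partial_y^j\partial_{\tau,z}^{\alpha'}$ commute with it. For $\tau'\ge\tau/2$ we also commute $\partial_z^\alpha$. For $\tau'\le\tau/2$ we take $z+\sqrt{\tau-\tau'}\xi'$ as the variable of integration in (\ref{S}). Then $\partial_z$ falls on the first argument of $G$, and each such derivative costs $(\tau y)^{-1/2}$. The factors $H^{p-\theta}\fm^A$ and the negative powers of $y$ come out of the integral by monotonicity. So Lemma \ref{L31} shows that this integral is $\prec H^p\fm^A\Omega$.

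Every other term of $D^2N\mathcal EG$ carries at least one more factor $D^{-1}$. For small $\theta$,
\[\int_y^{13}y'^{-\theta}\Omega(\tau,y',z)dy'\lesssim y^\delta\Omega(\tau,y,z).\]
So these terms obey the same bounds and are $O(y^\delta\Omega)$. We have $|a_j|\lesssim(j!)^2$ and $\tau\le t$, and the kernel of $D^{-j}$ is at most $13^{j-1}/(j-1)!$ on the support. So the $j$th term of (\ref{had}) has a constant $O((1+j)^C(13/t_1)^j)$, and the series converges.

The bounds show that $N\mathcal EG$ has a trace on $y=0$, all of whose derivatives are $O(T^{-A})$ on $Q_1$. On the support of the correction term we have $H\sim1$, $\fm\sim1/T$ and $\Omega\gtrsim1$. This proves the bound for $D^2e$.

We now integrate from $y=13$ and use (\ref{wts}) to bound $De$ and $e$. Near $\Pi$ we instead integrate $De$ from $y=0$, where $e$ vanishes. This gives the factor $\omega$.
\end{proof}

By Lemma \ref{L34}, the source $G_0=\vartheta_0t^{-\gamma}(w^0)^p$ satisfies the hypothesis of Lemma \ref{L35} with $A=0$ and $\varrho=\tau^{-\gamma-k(p-1)}$. Put $e_0=N\mathcal GG_0$, which does not depend on $\epsilon$, and
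\[u_0=\epsilon u^0,\quad u_1=u_0+\epsilon^p\mathcal GG_0,\quad w_j=Nu_j,\quad M_1=\omega H(\epsilon\tau^{-k}+\epsilon^p\Theta).\]

\begin{lemma}\label{L36}
We have $e_0=W+o(\Theta)$ uniformly as $y_*\to0$. For small $\epsilon$, $w_1\in\cS(M_1)$ and $w_1\sim M_1$.
\end{lemma}

\begin{proof}
We first show that $D^2e_0=D^2W+o(\Omega)$ as $y\to0$ and $\tau\to\infty$. In (\ref{main}), the times $\tau'\ge\tau_2$ contribute $O(\Omega\int_{\tau_2}^\infty\varrho)$. For fixed $\tau_2$ and $\tau'\le\tau_2$, write
\[D^2G_0=p(p-1)1_\Pi\big[t^{-\gamma}(\partial_yw^0)^p\big]_{y=0}\,y^{p-2}+G'.\]
By the explicit positive kernel behind (\ref{W}), the first term contributes $(1+o(1))D^2W$ as $\tau\to\infty$. The remainder has bounded support in $z$, and
\[|(y\partial_y)^jG'|\lesssim y^{p-2}\mathsf e,\qquad\mathsf e=\min(1,y)+1_{\Pi^c}\Big(\frac y{y+\psi_0}\Big)^{2-p}.\]
The function $\bar{\mathsf e}(y)=\sup_z\int_0^{\tau_2}\mathsf e\,d\tau'$ is bounded and increasing. It tends to $0$ with $y$, because $\chi_*$ is continuous.

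For $\tau\ge2\tau_2$, write the majorant in Lemma \ref{L31} in the variable $z'=z+\sqrt{\tau-\tau'}\xi'$. It is then uniform in $\tau'$, so we may integrate in $\tau'$ first. By (\ref{dyad}), $G'$ contributes
\[O\Big(\sum_{i\ge0}2^{-i\delta}\bar{\mathsf e}(C2^iy)\,\Omega\Big)=o(\Omega).\]
This proves the assertion about $D^2e_0$.

Now apply $D^{-2}$ and split the integral at $y_*^{1/2}$. The outer part is $O(\tau^{-k}y_*^{(p-k)/2})=o(\Theta)$, which proves the first claim. Thus $e_0\gtrsim\Theta$ where $y_*$ is below a small constant. Elsewhere $\Theta\sim\tau^{-k}$, and $\epsilon^p|e_0|\lesssim\epsilon^{p-1}w_0$. The second claim follows.
\end{proof}

Choose $C_0\ge4$ with $2/C_0\le w_\infty/W\le C_0/2$, and $\mathsf f\in C_0^\infty(\R)$ with $\mathsf f(s)=s^p$ on $[1/C_0,C_0]$. We truncate the nonlinearity by
\[F(w)=w_1^p\,\mathsf f(w/w_1),\qquad F_\infty(w)=W^p\,\mathsf f(w/W),\]
with $F=0$ for $\ell\ge13$. For $j\ge1$ define
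\[u_{j+1}=u_0+\mathcal G[\vartheta_0t^{-\gamma}F(w_j)],\qquad w_{j+1}=Nu_{j+1}.\]
Let $W_1=W$, and let $W_{j+1}$ be the right side of (\ref{model}) with $w^p$ replaced by $F_\infty(W_j)$. We use the rescaling
\begin{equation}\label{resc}
\tilde w(\tau,y,z)=\epsilon^{-p}T^pw(T\tau,y/T,z),\qquad\tilde u(\tau,y,z)=\epsilon^{-p}T^{p+1}u(T\tau,y/T,z).
\end{equation}
In the rescaled variables $\fm=T^{-1}+\fm_0$, where $\fm_0=\tau/(1+\ell)$.

\begin{lemma}\label{L37}
The following hold for every $j\ge1$.

{\rm(i)} $w_j-w_{j-1}\in\cS(\epsilon^p\omega H^p\fm^{(j-1)\kappa/4}\Theta)$.

{\rm(ii)} For $t_1\le t\le t_1+2$ and $y>0$, every derivative of $u_j-u_0$ is $O(\epsilon^pH^{p-\theta})$.

{\rm(iii)} As $\epsilon\to0$, $\tilde w_j\to W_j$ locally uniformly in $\{0<\tau\le\tau_*,\ y>0\}$, together with all derivatives in $y,z$.

{\rm(iv)} $|(y\partial_y)^i\partial_z^\alpha D^2(w_\infty-W_j)|\lesssim\fm_0^{(j-1)\kappa/4}\Omega$ on $\mathcal D_1\cup\mathcal D_2$, for all $i,\alpha$.
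\end{lemma}

\begin{proof}
We have $\epsilon^{p-1}=T^{-\kappa/p}$ and $\tau^{-\gamma}(\epsilon^p\Theta)^{p-1}\sim\tau^{-1}(\tau/T)^\kappa R^{-2(k-p)(p-1)}$. So (\ref{range}) gives
\begin{equation}\label{gain}
\tau^{-\gamma}(\epsilon\tau^{-k}+\epsilon^p\Theta)^{p-1}\lesssim\varrho\,\fm^{\kappa/4},\qquad\varrho=\tau^{-\gamma-k(p-1)}+\tau^{-1}(\tau/T)^{\kappa/2},
\end{equation}
and $\int_1^{\tau_*T}\varrho\,d\tau\lesssim1$.

The difference of two consecutive nonlinear terms is $w_j-w_{j-1}$ times an element of $\cS(M_1^{p-1})$. For $j\ge2$ this follows from the three rules for $\cS$. For $j=1$ we apply them to $((1-s)w_0+sw_1)^{p-1}$, uniformly in $s\in[0,1]$. Since $\lambda\omega^p\Theta=\Omega$, estimate (\ref{gain}) and Lemma \ref{L35} prove (i) by induction.

For $t\le t_1+2$ we have $\omega\sim1$ and $w_1\sim\epsilon H$. So (ii) follows by induction from (\ref{S}), (\ref{had}) and Lemma \ref{L33}.

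On compact sets $\tilde w_0=O(T^{\kappa/p+p-k})$, which tends to zero by (\ref{range}). So Lemma \ref{L36} gives $\tilde w_1\to W$. For the next iterates, rescale (\ref{main}) applied to the difference of the sources. By (\ref{gain}), the rescaled times $\tau'\le s$ contribute $O((s+T^{-1})^{\kappa/4}\Omega)$. On $\tau'\ge s$, and then in $D^{-2}$, we use dominated convergence. The derivatives converge as well, because by (i) they are locally bounded. This proves (iii).

Finally, $F_\infty(w_\infty)=w_\infty^p$. So (iv) is proved like (i), with $H=\omega=1$, with $\fm_0$ in place of $\fm$, and with only the derivatives $y\partial_y$ and $\partial_z$.
\end{proof}

\subsection{The exact solution}
\begin{proposition}\label{P38}
If $J$ is large and $\epsilon$ is small, then (\ref{ueq}) has a $C^2$ solution $u$ in the union of the two regions
\[\{t_1+1\le t\le(\tau_*-L_i)T,\ y\ge y_i/T\},\qquad i=1,2,\]
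with the same data as $u_J$ at $t=t_1+1$. As $\epsilon\to0$, the rescaling of $w=Nu$ tends to $w_\infty$, locally uniformly in the interior of $\mathcal D_1\cup\mathcal D_2$.
\end{proposition}

\begin{proof}
We treat each region separately; the two solutions agree on the overlap by uniqueness. We use the variables (\ref{resc}), write $t$ for $t/T$, and omit tildes. The equation keeps the form (\ref{ueq}), now with
\[P=\Box+\frac m{T^2t^2},\qquad N=D+\frac1{2T^2}\Big(\partial_\tau-\frac\mu t\Big).\]
Below, exponents $C$ do not depend on $J$. On the support of $w_1$ we have $1/\tau+\ell\lesssim1/\fm$ and $w_1\gtrsim H\fm^C$. The part of this support where $\fm\ge s$ has volume $O(s^{-C})$.

Let $X=(\partial_y+\frac12T^{-2}\partial_\tau,\nabla)$. These are the coordinate derivatives on the slices $t={\rm const}$, and they commute with $P$ and $N$. Put $n_0=2n+2$ and $\mathfrak n=\fm H^{(p-1)/(2n_0)}$. By Lemma \ref{L37}(i), $|X^\alpha w_j|\lesssim\mathfrak n^{-|\alpha|}w_1$. For a large fixed $A$, define on each slice
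\[\|G\|=\sum_{|\alpha|\le n_0}\|H^{-1}\fm^{-A}\mathfrak n^{|\alpha|-n_0}X^\alpha G\|_{L^2(y\ge y_i)}.\]

\emph{Step 1: an approximate solution.} Let $r_\infty=D^{-1}(w_\infty-W_J)$. By Lemma \ref{L37}(iv), it satisfies
\[\Box r_\infty=\tau^{-\gamma}\big(F_\infty(w_\infty)-F_\infty(W_{J-1})\big),\]
and $r_\infty$, $\partial_\tau r_\infty$ and their $y,z$-derivatives are $O(\fm_0^{J\kappa/4-C})$.

For small $s>0$, multiply $r_\infty$ by a smooth function of $\fm_0/s$ which is $0$ for $\fm_0\le s$ and $1$ for $\fm_0\ge2s$. Then apply a one-sided mollifier in $\tau$, so narrow that its errors are negligible below. The result $r_s$ is smooth and has compact support. Put
\[u_a=u_J+r_s,\qquad\mathcal R=t^{-\gamma}F(Nu_a)-Pu_a.\]

On $\{\fm_0\le s\}$ we have $\mathcal R=t^{-\gamma}(F(w_J)-F(w_{J-1}))$. Its $X$-derivatives up to order $n_0$ are $O(H^{p-\theta}\fm^{J\kappa/4-C})$. On the compact set $\{\fm_0\ge s\}$, Lemma \ref{L37}(iii) shows that $\mathcal R$ converges, with these derivatives, to
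\[\tau^{-\gamma}\big(F_\infty(W_J+Dr_s)-F_\infty(W_{J-1})\big)-\Box r_s.\]
Here the terms containing $T^{-2}\partial_\tau$ tend to zero by Lemma \ref{L37}(i). Up to the mollification error, this limit vanishes for $\fm_0\ge2s$ and is $O(s^{J\kappa/4-C})$ elsewhere. So for large $J$,
\begin{equation}\label{small}
\limsup_{\epsilon\to0}\int\|\mathcal R\|dt\lesssim s.
\end{equation}
For $\epsilon\le\epsilon(s)$ and $|\alpha|\le n_0$, we also have $|X^\alpha Nu_a|\lesssim\mathfrak n^{-|\alpha|}w_1$, uniformly in $s$.

\emph{Step 2: the correction.} We solve
\[Pr=t^{-\gamma}\big(F(Nu_a+Nr)-F(Nu_a)\big)+\mathcal R\]
with zero data. The weights in $\|\cdot\|$ decrease along future directed causal curves, so they give terms of good sign in the $\partial_t$ energy identity. So does the null boundary $y=y_i$. To justify the computation, one adds a small constant to $H$ and lets it tend to zero.

In the original variables, the support of $r$ has bounded length in $x_1$, and the weights increase with $x_1$ up to a bounded factor. So Poincar\'e's inequality controls the undifferentiated terms in $P$ and $N$. Since $\int t^{-2}dt<\infty$ in those variables, we obtain $\|Nr(t)\|\lesssim\int^t\|Pr\|dt'$.

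Suppose that $\|Nr\|\le1$. Sobolev's inequality on the half space gives
\[|X^\alpha Nr|\lesssim H\fm^A\|Nr\|\lesssim\fm w_1\|Nr\|\qquad(|\alpha|\le n+1).\]
The Leibniz rule then bounds $\|Pr-\mathcal R\|$ by $C\sup_x(t^{-\gamma}w_1^{p-1})\|Nr\|$. By (\ref{gain}), this coefficient has a bounded integral in $t$. So Picard's iterates stay bounded by $C\int\|\mathcal R\|dt$, by Gronwall's inequality and (\ref{small}). They converge in the energy norm, because $F$ is Lipschitz.

Thus $u=u_a+r$ is a $C^2$ solution of $Pu=t^{-\gamma}F(Nu)$. By uniqueness it does not depend on $s$. Letting $\epsilon\to0$ and then $s\to0$, we get $w-w_\infty\to0$ uniformly where $\fm_0$ is bounded below.

On the other hand, $|w/w_1-1|\lesssim\fm^{\kappa/4}$ everywhere. So $1/C_0\le w/w_1\le C_0$ for small $\epsilon$. Hence $F(w)=|w|^p$, and $u$ solves (\ref{ueq}).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
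\emph{Step 1: the solution cannot be continued.} Let $v=t^{-\mu/2}u$, with $u$ from Proposition \ref{P38}. Suppose that $v$ extends to $t<\tau_*T$ as a distribution solution with $v_t\in L^p_{\rm loc}$. Then
\[\Box v_t=\partial_t(|v_t|^p-\mu v_t/t).\]
Use the coordinates $X=x_1/T$, $y=T(x_1-t+\tau_0)$, $z$, and put $\hat w=T^{1/(p-1)}X^{\mu/2}v_t$. The equation becomes
\begin{equation}\label{weak}
D\Big[2\hat w_X-X^{-\gamma}|\hat w|^p-\mu\Big(\frac1X-\frac Tt\Big)\hat w\Big]=\Delta\hat w+T^{-2}X^{\mu/2}\partial_X^2(X^{-\mu/2}\hat w).
\end{equation}
By Proposition \ref{P38}, $\hat w\to w_\infty(X,y,z)$ inside $\mathcal D_1\cup\mathcal D_2$.

In this step, constants do not depend on $\eta$, and $o(1)$ refers to $\epsilon\to0$. We evaluate the functions in (\ref{bg}) at $\tau=X$ and put
\[d=\hat w-\bar w,\qquad\mathcal Q=X^{-\gamma}(|\hat w|^p-\bar w^p)-Vd.\]
By convexity $\mathcal Q\ge0$. Also $|d|^p\lesssim\mathcal Q+L^{-p'}$ for $X\sim1$.

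Let $\vartheta(X)$ rise from $0$ to $1$ while $L$ goes from $3L_1$ to $2L_1$, and fall back to $0$ while $L$ goes from $3L_2$ to $2L_2$. Let $0\le\varphi\in C_0^\infty(|z|<1)$ be nonzero. We take both to be high powers of cutoffs, so that their first two derivatives are bounded by multiples of $\vartheta^{1/p}$ and $\varphi^{1/p}$. Put $\zeta=\vartheta\varphi/E$. For $1<y<K+1$ define
\[B(y)=\iint\mathcal Q\zeta\,dXdz,\qquad G(y)=B+\iint\Big[\frac{2\vartheta'\varphi}Ed+\mu\Big(\frac1X-\frac Tt\Big)\hat w\zeta\Big]dXdz.\]

Test (\ref{weak}) against $\zeta$ and use $2E'=VE$. It follows that $G$ is absolutely continuous, with
\[G'=\iint d\,\Delta\zeta\,dXdz+o(1)(1+B).\]
Young's inequality gives $|d\,\Delta\varphi|\lesssim L(|d|^p\varphi+L^{-p'})$. Hence $|G'|\lesssim L_1(B+L_1)$ for small $\epsilon$.

By (\ref{jump}), the interval where $\vartheta$ rises contributes at least $c\eta y^{p-k}$ to $G$. Where $\vartheta$ falls, we have $|\vartheta'|\lesssim\vartheta^{1/p}/L_2$, and Young's inequality bounds the contribution by $B/2+CL_2$. The last term of $G$ is $o(1)(1+B)$. Therefore
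\begin{equation}\label{G}
G\ge\tfrac14B+c\eta y^{p-k}-CL_2,\qquad|G'|\le CL_1(G+CL_1).
\end{equation}

For $y=K+\frac12$ and nearby values, (\ref{jump}) applies on the whole support of $\zeta$. There $|d|\lesssim\eta K^{p-k}E\lesssim\eta^\beta\bar w$ and $\mathcal Q\lesssim Vd^2/\bar w$. So
\[|G|\lesssim\eta K^{p-k}+(\eta K^{p-k})^2/L_2\lesssim\eta^{1+\beta}.\]
Since $KL_1\le1$, Gronwall's inequality now gives $G\lesssim\eta^{1+\beta}+KL_1^2\lesssim\eta^{1+\beta}$ for $1<y<2$. But (\ref{G}) gives $G\ge c'\eta-C\eta^{1+\beta}$ there. This is a contradiction if $\eta$ was fixed small enough.

\emph{Step 2: small smooth data.} By Lemma \ref{L37}(ii), the data of $v$ at $t=t_1+1$ are $O(\epsilon)$ in every $C^j$ norm on the half space $y>0$. Extend them across $y=0$ by a continuous linear extension operator and a cutoff. They are then supported in a ball of radius $O(\sqrt{\tau_0})$ centered on the boundary plane.

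The equation for $v$ is invariant under $v\mapsto a^{(2-p)/(p-1)}v(ax,at)$. Taking $a=t_1+1$ brings the initial time to $t=1$ and the radius to $O(\tau_0^{-1/2})$.

We have proved the following. Given $r>0$ and a unit vector $\mathbf e$, there are data $\mathsf d(\epsilon)$ which are supported in the ball of center $\mathbf e$ and radius $r$, and are $O(\epsilon)$ in every $C^j$. For any data equal to $\mathsf d(\epsilon)$ on $\{x\cdot\mathbf e>1\}$, the classical solution constructed above has no weak continuation up to time $C\epsilon^{-p(p-1)/\kappa}$.

\emph{Step 3: one pair $(f,g)$.} Choose unit vectors $\mathbf e_j$, $j\ge2$, each isolated from the others, and radii $0<r_j<\inf_{i\ne j}(1-\mathbf e_i\cdot\mathbf e_j)$. Then the half space $\{x\cdot\mathbf e_j>1\}$ meets only the $j$th ball.

Let $\mathsf d_j$ be the corresponding families from Step 2. Take $\varepsilon_j\to0$ so fast that $\|\mathsf d_j(\varepsilon_j)\|_{C^j}\le2^{-j}\varepsilon_j^{1-1/j}$, and that the time in Step 2 is less than $T_j=\varepsilon_j^{-p(p-1)/\kappa-1/j}$. Put
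\[\epsilon_j=\varepsilon_j^{1-1/j},\qquad(f,g)=\sum_j\epsilon_j^{-1}\mathsf d_j(\varepsilon_j)\in C_0^\infty\times C_0^\infty.\]
Then $\epsilon_j(f,g)=\mathsf d_j(\varepsilon_j)$ on the $j$th half space, which proves the second assertion of the theorem.

By the local energy inequality, a solution in the class defining $T(\epsilon_j)$ agrees with our classical solution wherever both exist. It also has $v_t\in L^p_{\rm loc}$. Hence $T(\epsilon_j)\le T_j$. \hfill$\square$

\end{document}
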